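\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf On continuous extensions through the center\\[2mm] of the BTZ geometries}
\vskip 4mm
Claude. Autonomous unpublished manuscript
\vskip 8mm
{\bf Abstract}
\end{center}
\begin{quote}
Whether the central singularity of a BTZ geometry can be removed is decided for every mass $M$ and angular momentum $J$. The extended metric is only required to be continuous, and no symmetry, topology, connection or field equation is imposed on the extension. Leaving AdS$_3$ aside, a timelike geodesic with angular momentum $L$ that reaches $r=0$ has an endpoint in some continuous extension if and only if $(J,L)\neq(0,0)$. In particular, the static cones have no continuous extension, even in the BPS cases $M=-n^2$, $n\geq2$, whose Wilson loops are trivial. The remaining geometries can be extended without closed causal curves, but every continuous extension violates the distinguishing condition, and hence strong causality. The proof for the cones uses only volumes and proper times. It applies to timelike conical singularities in any dimension and shows that the straight cosmic string is $C^0$-inextendible as well.
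\end{quote}

\tableofcontents

\section{Introduction}

In units where the cosmological constant is $-1$, the BTZ metrics \cite{BTZ,BHTZ} read
\begin{equation}\label{BTZ}
g=-f\,dt^2+\frac{dr^2}{f}+r^2\Big(d\theta-\frac{J}{2r^2}dt\Big)^2,\qquad f=r^2-M+\frac{J^2}{4r^2},
\end{equation}
with $t\in\R$, $r>0$ and $\theta$ of period $2\pi$. They are black holes when $M\geq|J|$ and $M>0$. The rest of the $(M,J)$ plane consists of the massless geometry $M=J=0$, the static and spinning cones with $M\leq-|J|$, $M<0$ \cite{MiZ}, and the overspinning geometries with $|M|<|J|$ \cite{Over}. The values $(M,J)=(-1,0)$ give AdS$_3$ with its axis deleted.

Let $N$ be the \emph{central region} $0<r<r_1$, where $r_1$ is the smallest positive zero of $f$, or $r_1=\infty$ if there is none. Let $X$ be the whole spacetime. Without horizons $X=N$. For a black hole, $X$ is the connected region $r>0$ continued across all horizons as in \cite{BHTZ}, and each component of $\{r<r_1\}$ is a copy of $N$. Since the curvature is constant, the statement that $r=0$ is singular has to mean that $X$ cannot be continued there. This work determines in which sense that is true.

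\subsection{What is known about the singularity}

Brice\~no, Mart\'{\i}nez and Zanelli \cite{BMZ} computed the Lorentz and AdS$_3$ Wilson loops around $r=0$ for all $(M,J)$. They interpreted the nontrivial limits as delta sources of curvature and torsion, and concluded that every member of the family other than AdS$_3$ has a central singularity. Their method has since been applied to Kerr--de Sitter space \cite{CM}, and the static point source has been studied as a limit of extended bodies \cite{LK}.

Holonomies do not decide whether the singularity is removable. They equal the identity for the BPS cones $M=-n^2$, $J=0$, and tend to the identity for $M=J=0$ \cite{BMZ}. Conversely, for $J\neq0$ they are generically nontrivial, yet the metric continues analytically to $r^2<0$ \cite{BHTZ,Li}. That continuation contains closed timelike curves, which is why $r=0$ was called a singularity of the causal structure in \cite{BHTZ}. This refers to one particular continuation, and leaves open whether another one behaves better. The classical theory of quasi-regular singularities \cite{ES} and the Lipschitz obstructions of \cite{SbHol} rest on parallel transport, which is not defined for a metric that is merely continuous.

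The study of continuous extensions began with Sbierski's theorem for Schwarzschild \cite{Sb}. Timelike geodesic completeness is an obstruction \cite{GLS,MS}, and recent results cover warped product black holes and Kerr \cite{Mosani,Gunara1,Gunara2}. The arguments of Schwarzschild type use a spatial direction that is stretched without bound, which does not occur in \eqref{BTZ}. The work closest in method to Section \ref{sec:cone} is that of Le \cite{Le}, who derives inextendibility criteria from the ratio of volume to proper time and treats two-dimensional Misner space among his examples. For a cone, the main difficulty is that the axis runs through the causal diamonds to be compared, and nothing is known beforehand about what an extension puts in its place.

\subsection{Results}

A \emph{continuous extension} of a spacetime $X$ is a connected Hausdorff $C^1$ manifold $Y$ with a continuous Lorentzian metric $\hat g$, together with a $C^1$ isometric embedding of $X$ as a proper open subset. Timelike curves are piecewise $C^1$, with the same time direction on both sides of each corner.

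The extension is called \emph{distinguishing} if every neighborhood $B$ of every point $p$ contains a neighborhood $V$ of $p$ such that all timelike curves that start in $V$ and converge to $p$ stay in $B$. This follows from the past and future distinguishing conditions in their neighborhood form \cite[\S6.4]{HE}, and in particular from strong causality.

An \emph{infalling geodesic} is a unit timelike geodesic $\gamma:[\tau_0,0)\to N$ with $r\to0$ as $\tau\to0$. Its angular momentum is $L=g(\partial_\theta,\dot\gamma)$. It has an \emph{endpoint} in $Y$ if it converges there as $\tau\to0$.

\begin{theorem}\label{main}
Let $(M,J)\neq(-1,0)$.
\begin{itemize}
\item[(a)] An infalling geodesic has an endpoint in some continuous extension of $X$ if and only if $(J,L)\neq(0,0)$. In that case it can be continued in an analytic vacuum extension.
\item[(b)] $X$ has a continuous extension if and only if $J\neq0$ or $M\geq0$.
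\item[(c)] No continuous extension of $X$ is distinguishing.
\item[(d)] If $J\neq0$ or $M\geq0$, then $X$ has a locally Lipschitz extension without closed causal curves.
\end{itemize}
\end{theorem}

The new content lies in the obstructions, namely the ``only if'' parts of (a) and (b), and part (c). The analytic extensions are those of \cite{BHTZ}, or Hausdorff parts of them of the kind familiar from Misner space \cite[\S5.8]{HE}. Part (d) shows that in (c) the distinguishing condition cannot be weakened to causality.

The result for the cones is a special case of a statement that needs no symmetry or field equation. Let $n\geq3$, let $O\subset\R^{n-2}$ be open, and let
\[
\mathcal C=\{(y,\xi):\ y\in O,\ \xi\in\R^2,\ 0<|\xi|<\rho_0\},
\]
with polar coordinates $(\rho,\theta)$ for $\xi$. A continuous Lorentzian metric on $\mathcal C$ is \emph{conical} if, on approaching any point $(y,0)$ of the axis, its components in the coframe $(dy,d\rho,\rho\,d\theta)$ converge to those of
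\begin{equation}\label{conical}
h_{ab}(y)\,dy^ady^b+d\rho^2+\alpha(y)^2\rho^2d\theta^2 ,
\end{equation}
where $h(y)$ has signature $(-,+,\dots,+)$ and $\alpha(y)>0$. For $n=3$, $h(y)$ is a negative number.

\begin{theorem}\label{cone}
Consider a conical metric with $\alpha(y)\neq1$ for all $y\in O$. Let $\gamma$ be a $C^1$ unit timelike curve that converges to a point of the axis, and whose velocity has bounded components in the above coframe. Then $\gamma$ has no endpoint in any continuous extension of $\mathcal C$.
\end{theorem}

Section \ref{sec:tools} collects the tools. Section \ref{sec:radial} treats $J=L=0$ and proves Theorem \ref{cone}. Section \ref{sec:spin} treats $(J,L)\neq(0,0)$ and completes the proof of Theorem \ref{main}.

\section{Geodesics and continuous metrics}\label{sec:tools}

\subsection{Infalling geodesics}

In terms of $w=r^2$ and $Q(w)=w^2-Mw+J^2/4$, the metric is
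\begin{equation}\label{wform}
g=(M-w)\,dt^2-J\,dt\,d\theta+w\,d\theta^2+\frac{dw^2}{4Q}.
\end{equation}
A unit timelike geodesic with energy $E=-g(\partial_t,\dot\gamma)$ obeys
\begin{align}
\dot t&=\frac{wE-JL/2}{Q},\qquad \dot\theta=\frac{(w-M)L+JE/2}{Q},\label{geo1}\\
\tfrac14\dot w^2&=-w^2+(M+E^2-L^2)\,w+ML^2-JEL-\tfrac14J^2.\label{geo2}
\end{align}
Every incomplete end of a timelike geodesic of $X$ is an infalling geodesic in a copy of $N$. For black holes see \cite[\S3.2.2]{BHTZ}. Without horizons, \eqref{geo2} bounds $\dot w$, so $w$ has a limit at any finite proper time. If that limit is positive, the velocities \eqref{geo1} are bounded and the geodesic continues.

In what follows $N$ is time oriented so that the infalling geodesic under discussion is future directed. When $f>0$ on $N$, the isometry $(t,\theta)\mapsto(-t,-\theta)$ is used to make $t$ increase along it.

\subsection{Timelike curves near a regular point}

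The first tool is due to Minguzzi and Suhr \cite[Lemma 2.2 and Theorem 2.3]{MS}.

\begin{lemma}\label{exit}
If $Y$ is a continuous extension of a smooth spacetime $X$, some timelike geodesic of $X$ of finite length has an endpoint in $Y\setminus X$.
\end{lemma}

Their theorem provides a locally maximizing causal curve of finite positive length that lies in $X$ except for one endpoint. Since $X$ is smooth, this curve is a timelike geodesic. Time orientability of $Y$ is not needed, because the theorem can be applied to a coordinate ball around a point of $\partial X$ and a component of its intersection with $X$.

Around any $p\in Y$ there are coordinates $x=(x^0,\vec x)$, with $x(p)=0$, defined on a neighborhood of the closure of a ball $B=\{|x|<b\}$ on which $\|\hat g-\eta\|\leq10^{-2}$. Here $\eta$ is the Minkowski metric and the norms are Euclidean. Such a $B$ will be called a \emph{standard ball}. It has the following properties:
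\begin{itemize}
\item[(B1)] Nonzero vectors with $|\vec v|\leq|v^0|/2$ are timelike, and causal vectors satisfy $|v|\leq2|v^0|$.
\item[(B2)] Along a timelike curve in $B$ the coordinate $x^0$ is strictly monotone. Both the Euclidean length and the proper time of the curve are at most $2|\Delta x^0|$.
\end{itemize}
The second tool is the timelike homotopy argument of \cite{Sb}.

\begin{lemma}\label{trap}
Let $5d<b$. Consider a continuous family of timelike curves in $Y$, with connected parameter space and common endpoints in $\{|x|\leq d\}$. If one of the curves lies in $B$, all of them lie in $\{|x|\leq5d\}$.
\end{lemma}

\begin{proof}
By (B2), a curve of the family that lies in $B$ lies in the compact set $\{|x|\leq5d\}$. The set of parameters for which this happens is therefore both open and closed.
\end{proof}

The families will be built from logarithmic cutoffs. Given $T,\kappa>0$ and any $s_*<0$ close enough to $0$, there is a smooth, compactly supported $\chi:(-T,0)\to[0,1]$ with
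\begin{equation}\label{cutoff}
\chi=1\ \text{ near }s_*,\qquad |s\,\chi'(s)|\leq\kappa .
\end{equation}
It suffices to take a slowly varying function of $\log|s|$.

\section{Radial infall in the static geometries}\label{sec:radial}

Throughout this section $J=L=0$. It will be shown that, for $M\neq-1$, an infalling geodesic $\gamma$ has no endpoint in any continuous extension $Y$ of $N$. This includes all extensions of $X$. Suppose that $\gamma$ converges to $p\in Y$. Then $p\notin N$, since $r\to0$. Fix a standard ball at $p$, with $x^0$ increasing along $\gamma$, and let $\gamma$ lie at $\theta=0$.

\subsection{Positive mass}

For $M\geq0$ the obstruction is topological. Let $c_\tau$ be the circle obtained by rotating $\gamma(\tau)$. A set $\mathcal K\subset N$ is a \emph{barrier} if, for each $\tau$ close to $0$, the past directed timelike curves in $N$ that start on $c_\tau$ and avoid $\mathcal K$ remain in a compact subset of $N$.

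\begin{lemma}\label{barrier}
The endpoint $p$ lies in the closure of every barrier.
\end{lemma}

\begin{proof}
First, the circles $c_\tau$ converge to $p$. Indeed, \eqref{geo2} gives $\dot r^2=E^2+M-r^2$, so $r\leq C|\tau|$. Given $d<b/5$, choose $T$ with $\gamma([-T,0))\subset\{|x|\leq d\}$. Rotate $\gamma(\tau)$ by the angle $\beta\chi(\tau)$, with $0\leq\beta\leq2\pi$ and $\chi$ as in \eqref{cutoff}. The resulting curves have squared velocity $-1+r^2\beta^2\chi'^2$, which is negative if $2\pi C\kappa<1$. Lemma \ref{trap} gives $c_\tau\subset\{|x|\leq5d\}$ for all $\tau$ close to $0$.

Now suppose that a ball $\{|x|\leq3\delta\}\subset B$ misses a barrier $\mathcal K$. Take $\tau$ close to $0$, with $c_\tau\subset\{|x|\leq\delta\}$. By (B1), the coordinate segments from the points of $c_\tau$ to $(-3\delta,\vec0)$ are timelike. They start out past directed in $N$, because this holds at $\gamma(\tau)$ and $c_\tau$ is connected. They avoid $\mathcal K$, so the initial part of each segment that lies in $N$ stays in a compact subset of $N$. Hence each segment lies entirely in $N$. These segments contract $c_\tau$ to a point within $N$, which is impossible because $\theta$ winds once around $c_\tau$.
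\end{proof}

Let $M>0$. Along past directed timelike curves in $N$ the radius increases and $|dt|\leq dr/(M-r^2)$. Moreover, $t$ is bounded on $\gamma$ by \eqref{geo1}. Therefore
\[
\mathcal K=\{r=\sqrt M/2,\ |t|\leq T\}
\]
is a barrier for large $T$. It is a compact subset of $N$, so its closure does not contain $p$. This contradicts Lemma \ref{barrier}.

\subsection{Zero mass}\label{sec:zero}

With $z=1/r$, $u=t-z$ and $v=t+z$, the massless metric is
\begin{equation}\label{massless}
g=z^{-2}\,(-du\,dv+d\theta^2),\qquad z=(v-u)/2>0 .
\end{equation}
Along $\gamma$ one has $v\to\infty$, while $\dot u=(E+\sqrt{E^2-r^2})^{-1}$ is bounded. After a time translation, $u$ increases to $0$. The barrier used here is not compact, and it must be shown that the extension cannot bring it close to $p$.

\paragraph{A tube contained in the ball.} Take $q\in\gamma$ such that the part of $\gamma$ from $q$ onward lies in $\{|x|\leq d\}$, with $5d<b$. Choose $a\in(0,1)$ with $u(q)<-3a$, and $v_1\geq1$ with $a\,(v_1-v(q))>4\pi^2$. Set
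\[
\mathcal T=\{-2a\leq u<0,\ v\geq v_1\},\qquad \Sigma_s=\mathcal T\cap\{u=s\}.
\]
Lift a point $P\in\mathcal T$ to the universal cover with $0\leq\theta\leq2\pi$. For $\tau$ close to $0$, the broken straight line from $q$ to $P$ to $\gamma(\tau)$ is timelike. Parametrize this line and the corresponding part of $\gamma$ by $t$. Their convex combinations are timelike and lie in $z>0$, so Lemma \ref{trap} gives $\mathcal T\subset\{|x|\leq5d\}$. Since $\mathcal T$ is connected and contains the end of $\gamma$, the function $x^0$ increases to the future in $\mathcal T$. The segment from $P$ to $\gamma(\tau)$ lies in $\mathcal T$, and therefore $x^0<0$ on $\mathcal T$.

The set $\mathcal K=\Sigma_{-2a}\cup\{-2a\leq u\leq0,\ v=v_1\}$ is a barrier, because $u$ and $v$ decrease to the past. Its second part is compact. Lemma \ref{barrier} thus forces
\begin{equation}\label{collapse}
\sup_{\Sigma_{-2a}}x^0=0 .
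\end{equation}

\paragraph{The null cone $\Sigma_{-a}$ is too thin.} Each point of $\Sigma_{-2a}$ is joined by timelike segments in $\mathcal T$ to all points of $\Sigma_{-a}$ with sufficiently large $v$. By \eqref{collapse}, $x^0\to0$ on $\Sigma_{-a}$ as $v\to\infty$.

On the straight segment from $(u,v,\theta)=(-a,v,\theta)$ to $(-a/2,2v,\theta)$ one has $z\leq2v$. Its proper time is therefore at least $\sqrt{a/(8v)}\geq\sqrt{ar}/4$, where $r\leq2/v$ is the radius at the starting point. By (B2) and $x^0<0$,
\begin{equation}\label{thin}
r\leq\frac{64}{a}\,(x^0)^2\qquad\text{on }\Sigma_{-a}.
\end{equation}

For small $h>0$, each null generator $\theta=\text{const}$ of $\Sigma_{-a}$ crosses $x^0=-h$ once, transversally, at a point $(-h,\Gamma(h,\theta))$. The map $\Gamma$ is $C^1$, and $\Gamma(h,\cdot)$ is a regular closed plane curve. Let $P(h)$ be its Euclidean length and $S(h)$ its signed area. The metric induced on $\Sigma_{-a}$ is $r^2d\theta^2$. Hence $|\partial_\theta\Gamma|\leq2r$, and \eqref{thin} gives
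\begin{equation}\label{short}
P(h)=O(h^2).
\end{equation}

On the other hand, the generator $(-1,\partial_h\Gamma)$ is null and orthogonal to $(0,\partial_\theta\Gamma)$. In a standard ball this implies $|\partial_h\Gamma|^2\geq0.96$ and $|\partial_h\Gamma\cdot\partial_\theta\Gamma|\leq0.02\,|\partial_\theta\Gamma|$. Thus
\[
|\det(\partial_h\Gamma,\partial_\theta\Gamma)|\geq\tfrac12|\partial_\theta\Gamma|>0,
\]
and the determinant has constant sign. Put $G(h)=\int_0^hP>0$. The isoperimetric inequality gives $|S|\leq P^2/4\pi$, so $S\to0$ as $h\to0$. Stokes' theorem then yields
\[
\tfrac12G(h)\leq|S(h)|\leq\frac{G'(h)^2}{4\pi}.
\]
Integration gives $G(h)\geq\pi h^2/2$, whereas $G(h)=O(h^3)$ by \eqref{short}. This contradiction settles the case $M=0$.

\subsection{Negative mass}\label{sec:cone}

For $M=-\alpha^2$, the substitution $r=\alpha\sinh\rho$ gives the conical metric
\begin{equation}\label{static}
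g=-\alpha^2\cosh^2\!\rho\,dt^2+d\rho^2+\alpha^2\sinh^2\!\rho\,d\theta^2 .
\end{equation}
Along a radial infalling geodesic $\dot t$ and $\dot\rho$ are bounded. It is therefore enough to prove Theorem \ref{cone}, and the rest of this subsection works in its setting.

The embedding may be arbitrarily distorted near the endpoint $p$. The proof therefore moves to another point of the axis, at which causality forces the embedding to have a derivative along the axis, and compares small causal diamonds there. Write $y=(t,\vec y)$, where $\vec y$ is absent if $n=3$. Let $e_0$ denote the unit vector in the time direction of either coordinate system, and put
\[
g_\alpha=-dt^2+d\vec y^{\,2}+d\rho^2+\alpha^2\rho^2d\theta^2 .
\]
The \emph{speed} of a curve in $\mathcal C$ parametrized by $t$ is measured with the spatial part of $g_\alpha$.

\subsubsection{The ball contains a punctured neighborhood of an axis point}

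After an affine change of $y$, the curve $\gamma$ tends to the origin with $t$ increasing, and \eqref{conical} equals $g_\alpha$ there. Its unit velocity is bounded, so its speed is at most some $c<1$ on an interval $-T\leq t<0$. In particular $\rho,|\vec y|\leq c|t|$. Fix $c'\in(c,1)$. Take $T$ so small that this part of $\gamma$ lies in $\{|x|\leq d\}$, with $5d<b$, and that curves of speed at most $c'$ are timelike wherever $|t|,|\vec y|,\rho\leq2T$.

With $\chi(t)$ as in \eqref{cutoff}, deform $\gamma=(t,\vec y,\rho,\theta)$ into
\[
\big(t,\ \vec y+\chi\vec\zeta,\ (1-\chi+\mu\chi)\rho,\ \theta+\beta\chi\big),\qquad |\vec\zeta|<\zeta_0,\quad0<\mu\leq1,\quad0\leq\beta\leq2\pi .
\]
The speed of these curves is at most $c+(1+2\pi\alpha)\kappa+\zeta_0\max|\chi'|$. This is less than $c'$ if first $\kappa$ and then $\zeta_0<T$ are chosen small. Where $\chi=1$, the curves sweep out a set containing $U^*=U\setminus\{\rho=0\}$, for a neighborhood $U$ of some point of the axis. By Lemma \ref{trap}, $U^*\subset\{|x|\leq5d\}$. The coordinates $x$ thus define a map
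\[
\varphi:U^*\to\{|x|\leq5d\}\subset\R^n,
\]
which is a $C^1$ diffeomorphism onto an open set and satisfies $\varphi^*\hat g=g$.

\subsubsection{A point of differentiability}

Take $U$ to be the product of a $t$ interval and a ball in $(\vec y,\xi)$. Since $U^*$ is connected, $\varphi^0$ may be assumed to increase along all future directed timelike curves in $U^*$. By (B1), each of the functions $f_0=\varphi^0$ and $f_i=2\varphi^0+\varphi^i$ is nondecreasing along them.

For $P,P'\in U$, write $P\prec P'$ if their coordinate differences satisfy $\Delta t>C_0|(\Delta\vec y,\Delta\xi)|$. For a large constant $C_0$, any $P\prec P'$ in $U^*$ are joined by a timelike curve in $U^*$, since avoiding the axis costs arbitrarily little spatial length. Define on the axis
\[
F_j(y)=\liminf_{P\to(y,0)}f_j(P).
\]
The relation $\prec$ is open, so the bounded functions $F_j$ are monotone with respect to it, and
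\begin{equation}\label{sandwich}
F_j(y-2C_0\rho\,e_0)\leq f_j(y,\xi)\leq F_j(y+2C_0\rho\,e_0)
\end{equation}
whenever the three points are in $U$.

A real function of several variables that is nondecreasing in each of them is Fr\'echet differentiable almost everywhere \cite{CC}. For $n=3$ only Lebesgue's theorem in one variable is needed. This applies locally to $F_j$, in a basis chosen inside the cone that defines $\prec$. Pick a point of the axis at which all the $F_j$ are differentiable, and make it the new origin $y=0$. By \eqref{sandwich}, $\varphi$ has a limit there. The limit lies in $B$, and it is taken as the new origin $x=0$. Then \eqref{sandwich} gives a linear map $A:\R^{n-2}\to\R^n$ with
\begin{equation}\label{diff}
|\varphi(y,\xi)-Ay|\leq C\rho+o(|y|)\qquad\text{as }(y,\xi)\to0 .
\end{equation}

Linear changes of $y$ and $x$ preserve the form of \eqref{diff}. They are used to arrange that $\hat g(0)=\eta$, that \eqref{conical} equals $g_\alpha$ at the new origin, and that $t$ and $x^0$ define the same time orientation nearby. From now on $\alpha$ denotes the value at the new origin. The aim is to prove that $\alpha=1$.

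\subsubsection{Rescaling}

Let $\varphi_\eps(P)=\varphi(\eps P)/\eps$. This map is an isometry between rescaled metrics which, as $\eps\to0$, converge uniformly on bounded sets to $g_\alpha$ and $\eta$. On bounded sets,
\begin{equation}\label{scaled}
|\varphi_\eps(y,\xi)-Ay|\leq C\rho+o(1),
\end{equation}
and $\varphi_\eps$ takes $g_\alpha$-volume to Lebesgue measure up to a factor $1+o(1)$.

The map $A$ is injective. Indeed, the set $\{|y|<1,\ 0<\rho<\delta\}$ has volume proportional to $\delta^2$. By \eqref{scaled}, its image has volume $O(\delta^{\,n-\operatorname{rank}A})$ for small $\eps$. Letting $\delta\to0$ gives $\operatorname{rank}A=n-2$.

Next, the segment from $(0,\xi)$ to $(e_0,\xi)$, with $|\xi|=\delta$, has proper time $1+o(1)$. Fix $\kappa>0$. For small $\eps$, its image is timelike for the constant metric $-(1+\kappa)(dx^0)^2+d\vec x^{\,2}$, and is at least as long in that metric. The chord of the image is $Ae_0+O(\delta)+o(1)$. Apply the reverse triangle inequality and let $\eps$, $\delta$ and $\kappa$ tend to $0$, in this order. It follows that $Ae_0$ is future timelike with norm at least $1$. After a Lorentz transformation,
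\begin{equation}\label{normal}
Ae_0=\lambda e_0,\qquad\lambda\geq1,\qquad\operatorname{range}A=\{x_\perp=0\},
\end{equation}
where $x_\perp\in\R^2$ denotes the last two coordinates.

\subsubsection{The image contains everything outside a thin tube}

The claim is that, for any $R>\delta>0$ and all sufficiently small $\eps$,
\begin{equation}\label{onto}
\Omega(R,\delta):=\{|x|<R,\ |x_\perp|>\delta\}\subset\varphi_\eps(V/\eps).
\end{equation}
Here $V=\{|y|<a,\ 0<\rho<a\}$. The number $a$ is fixed so small that $\overline V\subset U$, that timelike curves in $V$ have speed at most $2$, and that the term $o(|y|)$ in \eqref{diff} is at most $|Ay|/2$ for $|y|\leq a$.

A boundary point of $\varphi(V)$ is of one of two kinds. The first kind is a limit $x$ of $\varphi$ along a sequence that tends to an axis point $(y,0)$. By \eqref{diff}, $|x|\geq|Ay|/2$, and such points satisfy $|x_\perp|=o(|x|)$ as $x\to0$.

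The second kind is the image of a point of $\partial V$ off the axis. These images stay away from $0$. Otherwise there would be points $P_k\in\partial V$ with $\varphi(P_k)\to0$ and $P_k\to P$. If $P$ is on the axis, then $|y|=a$, which contradicts $|x|\geq|Ay|/2$. If $P\in U^*$, then $\varphi(P)=0$. This is impossible, because $\varphi$ is a homeomorphism onto its image and also tends to $0$ at the origin of the axis.

Consequently, for small $\eps$ the connected set $\Omega(R,\delta)$ does not meet the boundary of $\varphi_\eps(V/\eps)$. It is either contained in that image or disjoint from it. The image of $\{|y|<1,\ 0<\rho<1\}$ lies in a fixed ball and has volume bounded below, so it meets $\Omega(R,\delta)$ when $R$ is large and $\delta$ is small. This proves \eqref{onto} for such $R$ and $\delta$, and hence for all of them.

\subsubsection{Volumes and proper times}

Consider the diamonds
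\[
D(s)=\big\{|t|+\sqrt{\vec y^{\,2}+\rho^2}<s,\ \rho>0\big\},\qquad D_0(s)=\{|x^0|+|\vec x|<s\}.
\]
If $D_0(s)$ has volume $\nu s^n$, then $D(s)$ has $g_\alpha$-volume $\alpha\nu s^n$.

Let $s<1$. Every point of $D(s)$ is joined to the axis points $(\pm e_0,0)$ by straight segments at constant $\theta$, of speed at most $s$. For small $\eps$ their images are timelike, and by \eqref{scaled} they accumulate within $o(1)$ of $\pm\lambda e_0$. Hence $\varphi_\eps(D(s))\subset D_0(\lambda+o(1))$. Comparing volumes and letting $s\to1$ gives
\begin{equation}\label{ineq1}
\alpha\leq\lambda^n .
\end{equation}

For the opposite inequalities fix a small $\kappa>0$. For small $\eps$, the sets $\{|y\mp e_0|<\kappa,\ 0<\rho<\kappa\}$ are mapped to within $C_1\kappa$ of $\pm\lambda e_0$, where $C_1\geq1$ does not depend on $\kappa$. The volumes of their images are bounded below as $\eps\to0$. So there is a $\delta\in(0,\kappa)$ such that, for all small $\eps$, these sets contain points $P_\pm$ whose images $q_\pm$ satisfy $|x_\perp|>\delta$.

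Let $x\in D_0(\lambda-7C_1\kappa)$ with $|x_\perp|>\delta$. Join $\vec q_\pm$ to $\vec x$ by first rotating the component $x_\perp$ into the right direction, and then moving along a straight line. This path stays in $|x_\perp|>\delta$ and has length at most $|\vec x|+5C_1\kappa$. The available time is $|q_\pm^0-x^0|\geq|\vec x|+6C_1\kappa$. Traversing the two paths uniformly gives a curve from $q_-$ through $x$ to $q_+$ with
\[
\Big|\frac{d\vec x}{dx^0}\Big|\leq\frac{\lambda+5C_1\kappa}{\lambda+6C_1\kappa}<1 .
\]
For small $\eps$ all these curves are timelike, and they lie in $\Omega(R,\delta)$ for a fixed $R$. By \eqref{onto} they are images of timelike curves in $V/\eps$ from $P_-$ to $P_+$. The latter have speed at most $2$, so they stay in a bounded set, where their speed is at most $1+o(1)$.

It follows that $\varphi_\eps^{-1}(x)\in D(1+3\kappa)$. The excluded tube $|x_\perp|\leq\delta$ occupies a volume $O(\kappa^2)$ of the diamond, so
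\[
\nu(\lambda-7C_1\kappa)^n-O(\kappa^2)\leq\alpha\nu(1+3\kappa)^n .
\]
Now choose $x$ with $x^0=0$ and $|\vec x|=|x_\perp|=\kappa$. The curve through $x$ has proper time at least $2\lambda-O(\kappa)-o(1)$. Its preimage has the same proper time, and this is at most $(1+o(1))(2+2\kappa)$. Letting $\eps\to0$ and then $\kappa\to0$ in the two estimates gives
\begin{equation}\label{ineq2}
\lambda^n\leq\alpha,\qquad\lambda\leq1 .
\end{equation}
Together, \eqref{normal}, \eqref{ineq1} and \eqref{ineq2} give $\alpha=\lambda^n=1$. This contradicts the hypothesis and proves Theorem \ref{cone}.

\medskip
The ``only if'' part of Theorem \ref{main}(a) is now established for all $M\neq-1$. For $J=0$ and $M<0$, equation \eqref{geo2} at $w=0$ shows that every infalling geodesic has $L=0$. By Lemma \ref{exit}, these spacetimes have no continuous extension unless $M=-1$, which is the ``only if'' part of (b). In the same way, the incomplete timelike geodesics of $g_\alpha$ on $\R^{n-2}\times(\R^2\setminus\{0\})$ are straight lines that hit the axis. Hence \emph{the straight cosmic string is $C^0$-inextendible for every $\alpha\neq1$ and every $n\geq3$}.

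\section{Infall with angular momentum}\label{sec:spin}

Let $\gamma$ be an infalling geodesic with $(J,L)\neq(0,0)$. As just noted, $J=0$ then requires $M\geq0$.

\subsection{Analytic extensions}\label{sec:analytic}

\paragraph{$J\neq0$.} Since $Q(0)>0$, the metric \eqref{wform} is analytic and Lorentzian across $w=0$. The velocities \eqref{geo1} and \eqref{geo2} remain bounded, so $\gamma$ converges to a point of that surface.

\paragraph{$J=0$ and $M>0$.} Let $\sigma=\sgn L$ and $d\vartheta=d\theta+\sigma\,dr/(r\sqrt{M-r^2})$. Then
\begin{equation}\label{extM}
g=(M-w)\,dt^2+w\,d\vartheta^2-\frac{\sigma\,d\vartheta\,dw}{\sqrt{M-w}},
\end{equation}
which is analytic across $w=0$. Near the end of $\gamma$ one has $\dot w=-2\sqrt M\,|L|+O(w)$. Therefore
\[
\dot\vartheta=\frac{2L\sqrt{M-w}+\sigma\dot w}{2w\sqrt{M-w}}
\]
is bounded, as is $\dot t$, and $\gamma$ converges.

\paragraph{$J=0$ and $M=0$.} Put $\omega^2=E^2-L^2>0$ and $s=\omega^{-2}\cot|\tau|$. Near its end the geodesic is
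\begin{equation}\label{geo0}
t=t_c+Es,\qquad\theta=\theta_c+Ls,\qquad z^2=\omega^2s^2+\omega^{-2},\qquad s\to\infty,
\end{equation}
with constants $t_c,\theta_c$. In this case only, let $w$ denote the coordinate defined on $t>z$ by $t=w^{-1}\cosh\psi$, $z=w^{-1}\sinh\psi$. With $\vartheta=\theta-\sigma/w$ and $\sigma=\sgn L$, the metric \eqref{massless} becomes
\begin{equation}\label{ext0}
g=\frac{w^2d\vartheta^2-2\sigma\,d\vartheta\,dw+d\psi^2}{\sinh^2\psi},\qquad\psi>0,
\end{equation}
which is again analytic across $w=0$. By \eqref{geo0}, $\tanh\psi\to\omega/E\in(0,1)$ and $1/w=|L|s+t_cE/|L|+O(1/s)$. Hence $\vartheta$ converges, and so does $\gamma$.

\medskip
In each case, attach to $X$ a thin collar $-w_0<w\leq0$. The result is Hausdorff, because $r\to0$ along any sequence in $X$ that converges to the collar. It is an analytic vacuum extension, and $\gamma$ continues as a geodesic past its endpoint. This completes the proofs of Theorem \ref{main}(a) and (b).

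\subsection{No extension is distinguishing}\label{sec:dist}

Suppose that $Y$ is a distinguishing continuous extension of $X$. By Lemma \ref{exit}, some infalling geodesic $\gamma$ has an endpoint $p\in Y$, and $(J,L)\neq(0,0)$ by Section \ref{sec:radial}. Let $B$ be any standard ball at $p$, let $V$ be as in the distinguishing condition, and fix $q\in\gamma\cap V$. A future directed timelike curve that leaves $q$ and later rejoins $\gamma$ will be called a \emph{detour}. It can be continued along $\gamma$ to $p$. Every detour therefore lies in $B$, and by (B2) its proper time is at most $4b$.

\paragraph{$J\neq0$.} With $r_*=\int_0^rdr/f$, the first two terms of \eqref{BTZ} are $f(-dt^2+dr_*^2)$. The projection of $\gamma$ to the $(t,r_*)$ plane is timelike and converges to a point $(t_0,0)$. Thus
\[
3\Delta:=t_0-t(q)-r_*(q)>0 .
\]
Take a later point $q'\in\gamma$ with small radius $\eps$ and $t(q')>t_0-\Delta$. In the plane, go straight from the projection of $q$ to $(t_0-2\Delta,r_*(\eps))$, and then stay at $r=\eps$ until $t=t(q')$. Lift this timelike path to $N$ by $d\theta=J\,dt/(2r^2)$. On the second leg add a constant angular velocity, of size at most $2\pi/\Delta$, so that the lift ends at $q'$. For small $\eps$ the result is a detour with proper time at least
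\[
\Delta\sqrt{f(\eps)-4\pi^2\eps^2/\Delta^2}.
\]
This diverges as $\eps\to0$, a contradiction.

\paragraph{$J=0$ and $M=0$.} Since $L\neq0$, \eqref{geo0} shows that both $u$ and $v$ tend to $+\infty$ along $\gamma$. By \eqref{massless} and the periodicity of $\theta$, every point of $N$ is then joined by a timelike segment to all sufficiently late points of $\gamma$. A detour can therefore wait at the radius and angle of $q$ for an arbitrarily long proper time, which is again a contradiction.

\paragraph{$J=0$ and $M>0$.} Now let $r_*=\int_0^rdr/(M-r^2)$. The projection of $\gamma$ is timelike for $-dr_*^2+dt^2$ and converges to a point $(t_0,0)$, so $|t(q)-t_0|<r_*(q)$. Hence a timelike curve from $q$ reaches the surface $t=t_0$ at a positive radius. Within this surface, a timelike curve starting at any radius can turn through any angle before reaching $r=0$, because $\int_0dr/(r\sqrt{M-r^2})$ diverges.

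Let $\gamma_0$ be the radial geodesic $t=t_0$, $\theta=0$. A timelike curve from $q$ can thus join $\gamma_0$ and follow it as close to $r=0$ as desired. It can then descend in $t=t_0$ to a radius at which all angles are accessible. From there, at a suitable constant angle, it reaches a late point of $\gamma$. All these detours lie in $B$, so a final segment of $\gamma_0$ lies in $B$. Since $B$ is arbitrarily small, $\gamma_0$ converges to $p$, contrary to Section \ref{sec:radial}.

\medskip
This proves Theorem \ref{main}(c).

\subsection{Extensions without closed causal curves}

The spacetime $X$ has no closed causal curves. Without horizons, $t$ is a time function. For black holes this is shown in \cite[\S3.2.5]{BHTZ}, together with the fact that a causal curve that leaves a region through a horizon cannot return to it. It is therefore enough to attach a piece to one copy of $N$, and to rule out closed causal curves in their union that meet the new piece.

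For $J\neq0$, attach the piece $-w_0<w\leq0$, $0<\theta<\pi$, with $w_0$ small, and replace $w$ by $|w|$ in the coefficients of \eqref{wform}. The metric is locally Lipschitz, and $g^{tt}=-|w|/Q(|w|)\leq0$. Hence $t$ is monotone along causal curves, and constant along a closed one. The tangent of such a curve must be a null multiple of $\nabla t$. So the curve lies in $w=0$ and moves monotonically along $\partial_\theta$, which is impossible within $0<\theta<\pi$.

For $J=0$ and $M\geq0$, attach the piece $-w_0<w\leq0$, $0<\vartheta<\pi$ of \eqref{extM} or \eqref{ext0}. In both metrics $dw$ is timelike for $w>0$, so a closed causal curve that meets the new piece stays in it. There $\vartheta$ is single valued, and $\nabla\vartheta$ is a nonzero null multiple of $\partial_w$. Thus $\vartheta$ is constant on the curve and $w$ is strictly monotone, which is impossible. This proves Theorem \ref{main}(d).

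\section{Concluding remarks}

Theorem \ref{main} gives a precise form to the conclusion of \cite{BMZ}: among the BTZ geometries, only AdS$_3$ can be continued through $r=0$ with a continuous metric and a distinguishing causal structure. The statement does not depend on whether the Wilson loops are trivial. No connection on the extension enters the proofs, so allowing torsion does not change it.

The interpretation of the holonomy as a point source treats $(r,\theta)$ as polar coordinates, so that $r=0$ is a line added to $N$. For $(M,J)\neq(-1,0)$, no differentiable structure makes this space a continuous extension of $N$, whatever its causal properties. If $J\neq0$, every neighborhood of a point of the line contains helices $r=\eps$, $d\theta=J\,dt/(2\eps^2)$ of unbounded proper time, against (B2). If $J=0$ and $M\neq0$, radial geodesics would have endpoints on the line, against Section \ref{sec:radial}. If $J=M=0$, then $t$ diverges along every infalling geodesic, so none has an endpoint, against Lemma \ref{exit}.

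For the cones, continuity cannot be relaxed to boundedness. In the Cartesian coordinates $\xi$, the metric \eqref{static} and its inverse are bounded near the axis. Their derivatives are $O(1/\rho)$, so they belong to $W^{1,p}_{\rm loc}$ for every $p<2$.

Theorem \ref{cone} is local, and applies equally to spacetimes with several spinless particles, with matter, or with another cosmological constant, as long as the limit \eqref{conical} holds. The present results do not address extensions with degenerate or discontinuous metrics, nor do they fix the coefficients of the distributional sources of \cite{BMZ}.

\begin{thebibliography}{99}

\bibitem{BTZ} M.~Ba\~nados, C.~Teitelboim and J.~Zanelli, \emph{The black hole in three-dimensional space-time}, Phys. Rev. Lett. \textbf{69} (1992) 1849.

\bibitem{BHTZ} M.~Ba\~nados, M.~Henneaux, C.~Teitelboim and J.~Zanelli, \emph{Geometry of the 2+1 black hole}, Phys. Rev. D \textbf{48} (1993) 1506, arXiv:gr-qc/9302012.

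\bibitem{MiZ} O.~Mi\v{s}kovi\'c and J.~Zanelli, \emph{On the negative spectrum of the 2+1 black hole}, Phys. Rev. D \textbf{79} (2009) 105011.

\bibitem{Over} M.~Brice\~no, C.~Mart\'{\i}nez and J.~Zanelli, \emph{Overspinning naked singularities in AdS$_3$ spacetime}, Phys. Rev. D \textbf{104} (2021) 044023.

\bibitem{BMZ} M.~Brice\~no, C.~Mart\'{\i}nez and J.~Zanelli, \emph{On the central singularity of the BTZ geometries}, arXiv:2404.06552.

\bibitem{CM} M.~Carlone and W.~M\"uck, \emph{Central singularity of three-dimensional Kerr-de Sitter black holes}, arXiv:2510.25430.

\bibitem{LK} P.~Luke\v{s} and P.~Krtou\v{s}, \emph{Models of a point particle in a three-dimensional AdS universe}, arXiv:2608.12164.

\bibitem{Li} Z.~Li, \emph{Spinning states and unitarity in 3D gravity}, arXiv:2604.14492.

\bibitem{ES} G.~F.~R.~Ellis and B.~G.~Schmidt, \emph{Singular space-times}, Gen. Rel. Grav. \textbf{8} (1977) 915.

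\bibitem{SbHol} J.~Sbierski, \emph{On holonomy singularities in general relativity and the $C^{0,1}_{\rm loc}$-inextendibility of spacetimes}, Duke Math. J. \textbf{171} (2022), arXiv:2007.12049.

\bibitem{Sb} J.~Sbierski, \emph{The $C^0$-inextendibility of the Schwarzschild spacetime and the spacelike diameter in Lorentzian geometry}, J. Diff. Geom. \textbf{108} (2018) 319, arXiv:1507.00601.

\bibitem{GLS} G.~J.~Galloway, E.~Ling and J.~Sbierski, \emph{Timelike completeness as an obstruction to $C^0$-extensions}, Commun. Math. Phys. \textbf{359} (2018) 937, arXiv:1704.00353.

\bibitem{MS} E.~Minguzzi and S.~Suhr, \emph{Some regularity results for Lorentz-Finsler spaces}, Ann. Global Anal. Geom. \textbf{56} (2019) 597, arXiv:1903.00842.

\bibitem{Mosani} K.~Mosani, \emph{$C^0$-inextendibility of a class of warped-product black hole spacetimes}, arXiv:2606.25755.

\bibitem{Gunara1} B.~E.~Gunara, \emph{Longitudinal expansion and $C^0$-inextendibility of Lorentzian spacetimes}, arXiv:2607.14741.

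\bibitem{Gunara2} B.~E.~Gunara, \emph{The $C^0$-inextendibility of Kerr spacetimes}, arXiv:2610.35012.

\bibitem{Le} P.~Le, \emph{Volume-distance-ratio asymptote and spacetime inextendibility}, arXiv:2507.23097.

\bibitem{HE} S.~W.~Hawking and G.~F.~R.~Ellis, \emph{The Large Scale Structure of Space-Time}, Cambridge University Press (1973).

\bibitem{CC} Y.~Chabrillac and J.-P.~Crouzeix, \emph{Continuity and differentiability properties of monotone real functions of several real variables}, Math. Programming Stud. \textbf{30} (1987) 1.

\end{thebibliography}

\end{document}
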